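# Determining dimension of inertial manifold from weakly forced periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that periodic orbits determine the physical dimension of every ω-limit set of the Kuramoto-Sivashinsky equation, on a domain of any size, provided that orbits sustained by an arbitrarily weak force are included. The rate at which the $n$ leading Lyapunov modes dominate the others equals the zero-force limit of the smallest gap between the $n$th and $(n+1)$th Floquet exponents. We assume neither hyperbolicity nor density of periodic orbits. The same orbits give a necessary and sufficient condition for the set to lie in an $n$-dimensional local inertial manifold of the time-one map, and pairs of them give a sufficient condition in terms of Floquet multipliers alone.

---

The long-time dynamics of many dissipative partial differential equations takes place on a finite-dimensional inertial manifold. For the Kuramoto-Sivashinsky equation such manifolds exist on periodic domains of every size [1–3]. The existence proofs rest on gaps far out in the spectrum of the linear term. They bound the dimension from above, but do not identify the number of coordinates that a given attractor needs.

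Numerical work has proposed a sharper count. Covariant Lyapunov vectors separate into finitely many entangled modes and a strongly damped remainder, and the number of entangled modes, the *physical dimension*, was conjectured to be the dimension of the inertial manifold [4,5]. Separations of nearby states were observed to lie along these modes [6]. Ding, Chaté, Cvitanović, Siminos and Takeuchi [7] recovered the same number, eight for domain size $L=22$, from 400 unstable orbits, and surmised that periodic orbits carry all the information needed. A refined numerical test was recently introduced by Kuptsov [8].

Rigorous results of this kind concern *dominated splittings*, the mathematical form of the decoupling of modes. A uniform gap between periodic exponents implies domination for locally constant matrix cocycles [9] and for suitably bunched ones [10,11], but not for all Hölder cocycles [10]. It also suffices when all periodic orbits have nearly the same exponents [12], a result extended to operator cocycles in [13]. These theorems assume hyperbolic dynamics or an exponential closing property. Other results perturb the derivative freely [14], or treat finite-dimensional systems under controllability hypotheses [15]. None of these assumptions has been established for a chaotic Kuramoto-Sivashinsky attractor, which is not even known to have dense periodic orbits.

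In this letter we give a periodic-orbit criterion that needs none of them. We admit orbits that solve the equation up to a small residual force, as numerically computed orbits do. The main step is to close any trajectory segment, with a weak force acting for a bounded time, so that its singular values become Floquet multipliers up to bounded factors. The model for this step is the work of Abels, Margulis and Soifer and of Benoist on matrix semigroups [16,17], which was applied to domination in [9]. Here the operators are compact, and they can be perturbed only by changing the velocity field. We obtain the required nondegeneracy from *strong* forcing, which collapses the domain onto a few points, and transfer it to weak forcing by analyticity.

We consider, for any $L>0$,

$$u_t+uu_x+u_{xx}+u_{xxxx}=0 \tag{1}$$

on the space $H$ of real $L$-periodic functions of zero mean, with the $L^2$ norm and time-$t$ map $f^t$. Let $K$ be a nonempty compact set with $f^tK=K$. We assume that $K$ is *chain transitive*: any two of its points can be joined by arbitrarily long trajectory segments in $K$, separated by arbitrarily small jumps. Every solution of (1) is bounded forward in time [18], and its ω-limit set has these properties [19]. By parabolic smoothing, $K$ is compact in every $C^r$. The flow on $K$ is invertible by backward uniqueness, which is rederived below.

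For a smooth drift $m(x,t)$, let $J_m(t,t')$ be the propagator on $H$ of

$$v_t+(mv)_x+v_{xx}+v_{xxxx}=0 . \tag{2}$$

With $m=u$ this is the linearization of (1). With $m=(u+u')/2$ it is solved exactly by the difference $u-u'$ of two solutions. We treat both cases at once. Let $Z$ be either $K$ or $K\times K$, and for $z\in Z$ write $J^t(z)=J_m(t,0)$ with the corresponding drift.

We use the following standard facts. For $t>t'$, the propagator and its adjoint map $H$ boundedly into every Sobolev space. Hence the singular values $\sigma_1\ge\sigma_2\ge\cdots$ decay faster than any power of the index, and the propagator extends boundedly from $H^{-1}$ to $H$. On bounded time intervals $\|e^{-t(\partial_x^4+\partial_x^2)}\partial_x\|\le Ct^{-1/4}$. The Duhamel series therefore shows that $J_m$ is norm continuous in $m\in L^\infty$, and analytic in any finite set of parameters on which $m$ depends affinely.

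The decoupling of the $n$ leading modes, $n\ge1$, is measured by

$$\gamma_n=\liminf_{t\to\infty}\frac1t\min_{z\in Z}\ln\frac{\sigma_n(J^t(z))}{\sigma_{n+1}(J^t(z))},\qquad
\beta_n=\limsup_{t\to\infty}\frac1t\max_{z\in Z}\ln\sigma_{n+1}(J^t(z)). \tag{3}$$

A *dominated splitting of index $n$* is a continuous invariant splitting $H=E(z)\oplus F(z)$, with $\dim E=n$, such that $\omega(z,t)\le Ce^{-\gamma t}\alpha(z,t)$ for some $C,\gamma>0$. Here $\alpha$ is the least stretching of $J^t(z)$ on $E$, and $\omega$ is its norm on $F$. We shall see that such a splitting exists exactly when $\gamma_n>0$, and that $F$ is then uniformly contracted exactly when $\beta_n<0$. We define the physical dimension $n_{\rm ph}$ as the least $n$ with both properties for $Z=K$. Our results hold for every $n$, so they also cover other conventions for the threshold.

Fix any integer $s\ge1$. An *ε-orbit* of $K$ is a smooth, time-periodic field $u$ of zero mean such that, at all times,

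$$\operatorname{dist}_{C^s}(u(t),K)\le\varepsilon,\qquad \|u_t+uu_x+u_{xx}+u_{xxxx}\|_{C^s}\le\varepsilon . \tag{4}$$

It is thus a periodic orbit of the weakly forced equation. An ε-orbit of $K\times K$ is a pair of such fields with a common period, and its drift is their average. For period $T$, the Floquet multipliers $\Lambda_j$ are the eigenvalues of $J_m(T,0)$, ordered by decreasing modulus and counted with multiplicity. The exponents are $\lambda_j=T^{-1}\ln|\Lambda_j|$. On the exterior power $\wedge^kH$, a compact operator has norm $\sigma_1\cdots\sigma_k$ and spectral radius $|\Lambda_1\cdots\Lambda_k|$ [20].

We begin by showing that the leading singular values cannot escape to high wavenumbers. The tool is the classical cone inequality [1]. Suppose $|m|,|m_x|\le R$. Let $q_M=2\pi M/L\ge1$ and $e_M=q_M^4-q_M^2$, and let $P$ project onto the $N=2M$ real Fourier modes with wavenumber at most $q_M$. For a solution of (2), put $v_1=Pv$, $v_2=v-Pv$ and $V=\|v_2\|^2-\|v_1\|^2$. The drift contributes to $\dot V/2$ the term

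$$\int m\,(v_1+v_2)(v_2-v_1)_x=-\frac12\int m_x(v_2^2-v_1^2)-\int(m_xv_1+2m\,v_{1,x})\,v_2 ,$$

whose modulus is at most $R(1+q_M)\|v\|^2$. For all large $M$ the gap $e_{M+1}-e_M$ exceeds $2R(1+q_M)+1$. With $\mu=e_M+R(1+q_M)$ we obtain

$$\dot V\le-2\nu V,\qquad \mu\le\nu\le\mu+1 . \tag{5}$$

The adjoint equation obeys the same inequality, by the same integration by parts.

Let $A=J_m(t,0)$. For $v\in PH$, Eq. (5) gives $\|PAv\|\ge e^{-\mu t}\|v\|$. For arbitrary $v$ it gives

$$\|Av\|^2\le2\|PAv\|^2+e^{-2\nu t}\|v\|^2 . \tag{6}$$

Taking $v\in\ker PA$ in (6), we find

$$\sigma_N(PAP)\ge e^{-\mu t},\qquad \sigma_{N+1}(A)\le e^{-(\mu+1)t}. \tag{7}$$

Next apply the min-max principle to (6), and to its analogue for $A^*$ restricted to $PH$. This yields $\sigma_j(A)^2\le4\sigma_j(PAP)^2+3e^{-2\mu t}$, and so

$$\sigma_j(A)\le\sqrt7\,\sigma_j(PAP),\qquad j\le N. \tag{8}$$

Two further consequences will be needed. Any $v\ne0$ has $V<0$ once $M$ is large, and $V$ stays negative. Hence $A$ is injective, and likewise $A^*$. Also, a solution starting in $PH$ keeps $\|v_2\|\le\|v_1\|$, so

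$$\tfrac12\tfrac{d}{dt}\|v_1\|^2\ge-(e_M+\sqrt2Rq_M)\|v_1\|^2,$$

with an analogous bound for the adjoint. Combined with (8), this shows that lengthening the time interval by at most one unit, at either end, multiplies $\sigma_j$ by at least a constant $c>0$, for $j\le N$.

We can now apply the theorem of Blumenthal and Morris [21], which extends that of Bochi and Gourmelon [22]. Consider a cocycle of injective bounded operators over a continuous flow on a compact space, norm continuous in $z$ and strongly continuous in $(z,t)$. The theorem states that a dominated splitting of index $n$ exists if and only if, for some $C,\gamma>0$ and all $z$ and $t\ge0$,

$$\sup_{0\le\theta\le1}\sigma_{n+1}(J^t(f^\theta z))\le Ce^{-\gamma t}\sigma_n(J^{t+1}(z)).$$

By the lengthening bound, $\gamma_n>0$ implies this condition. Conversely, given a dominated splitting, a uniformly bounded change of norms makes $E$ and $F$ orthogonal. The singular values of $J^t$ are then those of its two restrictions, merged. For large $t$, uniformly in $z$,

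$$\alpha(z,t)\asymp\sigma_n(J^t(z)),\qquad \omega(z,t)\asymp\sigma_{n+1}(J^t(z)), \tag{9}$$

where $\asymp$ denotes equality up to bounded factors. This proves the claims made after (3). By (7), $\gamma_N\ge1$ and $\beta_N<0$, so $n_{\rm ph}$ is finite.

We turn to the nondegeneracy property. Fix a smooth drift $m_0$ on $0\le t\le\tau$, with $\tau\ge4$. Let $\mathcal D$ be the space of smooth fields $a(x,t)$ of zero spatial mean, supported in $1<t<2$, and put $B(a)=J_{m_0+a}(\tau,0)$. We claim that for every $k\ge1$ and every bounded operator $X\ne0$ on $\wedge^kH$,

$$g(a)=\operatorname{tr}\big[X\wedge^k\!B(a)\big]\quad\text{does not vanish identically on }\mathcal D. \tag{10}$$

Write $U_-=J_{m_0}(1,0)$ and $U_+=J_{m_0}(\tau,1)$. Every $B(a)$ contains the trace-class factor $U_-$. Thus $g$ is well defined, and it is real analytic on each finite-dimensional subspace of $\mathcal D$.

Suppose that $g\equiv0$. Let $b(x,\theta)$ be smooth, of zero mean, and supported in $0<\theta<1$. Consider the short, strong kick $a_\delta=\delta^{-1}b(x,(t-1)/\delta)$. In the time $\theta=(t-1)/\delta$, Eq. (2) becomes

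$$v_\theta+\big((b+\delta m_0)v\big)_x+\delta(v_{xx}+v_{xxxx})=0 .$$

The energy estimate bounds its propagator uniformly in $\delta$, and smooth solutions of $v_\theta+(bv)_x=0$ satisfy it up to $O(\delta)$. The propagator therefore converges strongly to $\psi_*$, the push-forward of densities by the time-one map $\psi$ of $dx/d\theta=b$. Bounded strong convergence becomes trace-norm convergence after composition with $U_-$. Hence $B(a_\delta)\to U_+\psi_*U_-$ in trace norm, and

$$\operatorname{tr}\big[X\wedge^k\!(U_+\psi_*U_-)\big]=0\quad\text{for every such }\psi. \tag{11}$$

Now choose arbitrary points $0=y_0<y_1<\dots<y_k<L$ and $0=x_0<x_1<\dots<x_k<L$. Let $I_j=(y_{j-1},y_j)$ for $1\le j\le k$, and $I_0=(y_k,L)$. We build $\psi$ in two stages.

In the first stage, take a smooth field that vanishes at the $y_j$ and, on each arc, is odd about the midpoint and points towards it. It has zero mean, and a large multiple of it drives each open arc towards its midpoint.

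In the second stage, move the midpoint of $I_j$ to $x_j$ along smooth paths $c_j(\theta)$ that do not collide. This is possible because the cyclic orders agree. The motion is generated by the field $\sum_j\dot c_j\,\zeta(x-c_j)$, where $\zeta$ has narrow support, zero integral and $\zeta(0)=1$.

Write $\psi_*v=\int\delta_{\psi(x)}v(x)\,dx$, and let the strength of the first stage tend to infinity. By dominated convergence, $\psi_*$ converges strongly and boundedly, as a map from $H$ to $H^{-1}$, to

$$\Pi v=\sum_{j=0}^k\Big(\int_{I_j}v\Big)\delta_{x_j}=\sum_{j=1}^k\Big(\int_{I_j}v\Big)(\delta_{x_j}-\delta_0).$$

The second equality uses the zero mean of $v$. Since $U_+$ is bounded from $H^{-1}$ to $H$, Eq. (11) also holds with $\Pi$ in place of $\psi_*$. But $\Pi$ has rank $k$, so its $k$th exterior power has rank one, and (11) reads

$$\Big\langle X\bigwedge_{j=1}^kU_+(\delta_{x_j}-\delta_0),\ \bigwedge_{j=1}^kU_-^*\chi_{y_j}\Big\rangle=0 . \tag{12}$$

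Here $\chi_y$ is the zero-mean part of the indicator of $(0,y)$. We have replaced $I_j$ by $(0,y_j)$, which leaves the wedge unchanged.

If $w\in H$ is orthogonal to all $U_+(\delta_x-\delta_0)$, then $U_+^*w$ is constant, hence zero, and $w=0$. If $w$ is orthogonal to all $U_-^*\chi_y$, then $U_-w=0$, and again $w=0$. Both families therefore span dense subspaces of $H$. Reordering the factors of a wedge changes only its sign, so each family of wedges in (12) spans a dense subspace of $\wedge^kH$. Thus $X=0$, a contradiction, and (10) is proved.

To close trajectory segments we need paths between points of $Z$. Two trajectories $u,\tilde u$ in $K$ that are close at one instant are close in every $C^r$ over a bounded time interval. With $w=u-\tilde u$ and a smooth cutoff $\kappa(t)$, the glued field $\kappa u+(1-\kappa)\tilde u$ has the small residual $\dot\kappa w-\kappa(1-\kappa)ww_x$. Gluing the segments of a chain therefore joins any $z\in K$ to any $z'\in K$ by a smooth path that satisfies (4) and follows true trajectories during its first and last unit of time. We call such a path a *connection*.

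Connections exist for every sufficiently long duration. To see this, append many copies of a loop at $z'$ and change the speed slightly away from the ends. A change of speed by a factor $1+\eta$ adds $O(\eta)$ to the residual. Two connections can thus be given equal durations, so connections exist in $K\times K$ as well.

Fix $\varepsilon>0$ and an integer $r\ge1$. Take any sequence of segments, starting at $z_i\in Z$ and of durations $t_i\ge1$, and put $A_i=J^{t_i}(z_i)$. Passing to a subsequence, we may assume that $z_i\to z_-$, that $f^{t_i}z_i\to z_+$, and that

$$X_{i,k}=\frac{\wedge^kA_i}{\|\wedge^kA_i\|}\to X_k,\qquad k=1,\dots,r,$$

in the weak operator topology. Choose $N\ge r$. By (8), the compression of $X_{i,k}$ to the finite-dimensional space $\wedge^k(PH)$ has norm at least $7^{-k/2}$. Hence $X_k\ne0$.

Take a connection from $z_+$ to $z_-$ with tolerance $\varepsilon/2$, duration $\tau\ge4$ and drift $m_0$. Let $g_k$ be the function (10) built from $X_k$, and pick $a_k\in\mathcal D$ with $g_k(a_k)\ne0$. On the span of $a_1,\dots,a_r$, each $g_k$ is a nonzero analytic function, and so is their product. There is therefore an *arbitrarily small* $a$ in this span at which all the $g_k$ are nonzero. Add it to the connection, in both components if $Z=K\times K$, keeping the tolerance below $3\varepsilon/4$.

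Now glue the first and last unit of this path to the trajectories through $f^{t_i}z_i$ and $z_i$. For large $i$ the result, together with the $i$th segment, is an ε-orbit of period $t_i+\tau$ and monodromy $B_iA_i$. The factor $B_i$ consists of a fixed propagator over $[1,\tau-1]$ between two factors that converge in norm. Consequently $B_i\to B(a)$ in trace norm, and $\sum_j\sigma_j(B_i)^{1/2}$ is bounded.

Set $Y_i=(\wedge^kB_i)X_{i,k}$. Then $\operatorname{tr}Y_i\to g_k(a)\ne0$. With $\rho$ the spectral radius, Lidskii's theorem and Weyl's inequality [20] give

$$|\operatorname{tr}Y_i|\le\rho(Y_i)^{1/2}\sum_j\sigma_j(Y_i)^{1/2}\le\rho(Y_i)^{1/2}\Big(\sum_j\sigma_j(B_i)^{1/2}\Big)^k .$$

So $\rho(Y_i)$ is bounded away from zero. It is also at most $\|B_i\|^k$. Since

$$\rho(Y_i)=\frac{|\Lambda_1\cdots\Lambda_k|}{\sigma_1(A_i)\cdots\sigma_k(A_i)},$$

dividing the bounds for consecutive $k$ gives $|\Lambda_j|\asymp\sigma_j(A_i)$ for $j\le r$, with constants independent of $i$.

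Every sequence of segments thus has a subsequence that can be closed with bounded time and bounded constants. The bounds must then be uniform over all segments, since otherwise a sequence of ever worse segments would contradict this. We have proved our first result.

**Result 1.** *For every $\varepsilon>0$ and $r\ge1$ there are constants $C$ and $\tau_*$ with the following property. Each trajectory segment in $Z$, starting at any $z$ and of any duration $t\ge1$, is part of an ε-orbit of period at most $t+\tau_*$ whose multipliers satisfy*

$$C^{-1}\sigma_j(J^t(z))\le|\Lambda_j|\le C\,\sigma_j(J^t(z)),\qquad j\le r. \tag{13}$$

Apply (13), with $r=n+1$, to long segments that realize the limits in (3). For every $\varepsilon>0$ this gives

$$\inf_{\varepsilon\text{-orbits}}(\lambda_n-\lambda_{n+1})\le\gamma_n,\qquad \sup_{\varepsilon\text{-orbits}}\lambda_{n+1}\ge\beta_n . \tag{14}$$

If $\gamma_n=0$, the infimum is zero. If $\gamma_n>0$, we show that both inequalities become equalities as $\varepsilon\to0$.

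Fix $0<\eta<\gamma_n$. By (9), there is $\tau_0$ such that

$$\omega/\alpha\le e^{-(\gamma_n-\eta)t},\qquad \omega\le e^{(\beta_n+\eta)t}\qquad(t\ge\tau_0).$$

Take an ε-orbit, repeated if necessary so that $T\ge\tau_0$. Divide it into equal steps of duration $h\in[\tau_0,2\tau_0]$, and choose points $z_i\in Z$ within $\varepsilon$ of the division points, periodically in $i$. During one step the orbit stays within $O(\varepsilon)$ of the trajectory of $z_i$ in $L^2$, by the energy estimate. Both are bounded in $C^1$, so their drifts are also close in $L^\infty$.

Write the step propagator in the splittings $E\oplus F$ at $z_i$ and $z_{i+1}$ as

$$\begin{pmatrix}\mathsf a_i&\mathsf b_i\\ \mathsf c_i&\mathsf d_i\end{pmatrix}.$$

Let $\alpha_i=\alpha(z_i,h)$ and $\omega_i=\omega(z_i,h)$. Uniformly as $\varepsilon\to0$, the blocks $\mathsf b_i,\mathsf c_i$ are $o(1)$, the least stretching of $\mathsf a_i$ is at least $\alpha_i-o(1)$, and $\|\mathsf d_i\|\le\omega_i+o(1)$. The $\alpha_i$ are bounded below by compactness. Invariant graphs $\Phi_i:E\to F$ and $\Psi_i:F\to E$ are solutions of

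$$\Phi_{i+1}=(\mathsf c_i+\mathsf d_i\Phi_i)(\mathsf a_i+\mathsf b_i\Phi_i)^{-1},\qquad
\Psi_i=(\mathsf a_i-\Psi_{i+1}\mathsf c_i)^{-1}(\Psi_{i+1}\mathsf d_i-\mathsf b_i).$$

On periodic sequences of norm at most one, both right-hand sides are contractions with factor $\max_i\omega_i/\alpha_i+o(1)<1$. Their fixed points are $o(1)$.

The two graphs are thus complementary invariant subspaces of the monodromy. On the first, which has dimension $n$, all eigenvalues have modulus at least $\prod_i(\alpha_i-o(1))$. On the second, the spectral radius is at most $\prod_i(\omega_i+o(1))$. So the graphs are the Floquet subspace $S_n$ of the $n$ leading multipliers and its invariant complement $\bar S_n$, and

$$\lambda_n-\lambda_{n+1}\ge\gamma_n-\eta-o(1),\qquad \lambda_{n+1}\le\beta_n+\eta+o(1).$$

Both $\eta$ and the origin of time were arbitrary. Together with (14), this gives our main result.

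**Result 2.** *For every $L$, every compact chain-transitive invariant set $K$, either choice of $Z$, and every $n\ge1$,*

$$\lim_{\varepsilon\to0}\ \inf_{\varepsilon\text{-orbits}}(\lambda_n-\lambda_{n+1})=\gamma_n . \tag{15}$$

*A dominated splitting of index $n$ exists if and only if this limit is positive. In that case*

$$\lim_{\varepsilon\to0}\ \sup_{\varepsilon\text{-orbits}}\lambda_{n+1}=\beta_n , \tag{16}$$

*and the Floquet subspaces $S_n,\bar S_n$ at a point of an ε-orbit approach $E(z),F(z)$ at any $z$ within $\varepsilon$ of it, uniformly as $\varepsilon\to0$.*

The physical dimension is therefore determined by Floquet multipliers alone. At every dominated index, the angles between the Floquet subspaces stay bounded away from zero, and the Floquet and Lyapunov subspaces agree in the limit. These are the two effects observed in [7].

A splitting of the tangent space does not by itself place $K$ on a manifold, so we now examine the separation vectors used in [6,7]. By an $n$-dimensional *local inertial manifold* of $K$ we mean a $C^1$ submanifold $\mathcal M\supset K$ of $H$ with two properties:

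- The map $f^1$ sends a neighborhood of $K$ in $\mathcal M$ into $\mathcal M$.
- Along $K$, the manifold is tangent to the bundle $E$ of a dominated splitting of index $n$ whose bundle $F$ is uniformly contracted.

Let $n_{\rm IM}$ be the least such $n$. When $\gamma_n>0$ on $K$, define

$$\Theta_n=\lim_{\delta\to0}\ \limsup_{\varepsilon\to0}\ \sup\ \sin\angle\big(p'-p,\ S_n(p)\big). \tag{17}$$

The supremum is over points $p,p'$ of ε-orbits with $\sqrt\varepsilon\le\|p'-p\|\le\delta$, and an empty supremum is zero. By Result 1, every point of $K$ lies on an ε-orbit. Conversely, replacing $p,p'$ by nearest points of $K$ changes the direction of $p'-p$ by $O(\sqrt\varepsilon)$. Since $S_n$ converges uniformly to $E$,

$$\Theta_n=\lim_{\delta\to0}\ \sup\big\{\sin\angle(z'-z,E(z)):\ z,z'\in K,\ 0<\|z'-z\|\le\delta\big\}. \tag{18}$$

If an $n$-dimensional local inertial manifold exists, then $\gamma_n>0$ and $\beta_n<0$ by (9). Moreover $\Theta_n=0$, because short chords of a $C^1$ manifold approach its tangent spaces uniformly on compact sets.

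For the converse we use two published theorems. The first is the classical existence theorem [1–3]. For arbitrarily large $N$, the global attractor of (1) lies in an $N$-dimensional, normally hyperbolic $C^1$ graph $\mathcal N$. This graph carries a complete $C^1$ flow that agrees with (1) near the attractor.

The second is due to Bonatti and Crovisier [23]. Let a compact invariant set of a $C^1$ diffeomorphism have a dominated splitting into a center bundle and a uniformly contracted bundle. Then it lies in a locally invariant $C^1$ submanifold tangent to the center bundle if and only if no strong stable leaf meets it in two points. This is their main theorem, applied to the inverse map.

Assume $\gamma_n>0$, $\beta_n<0$ and $\Theta_n=0$, and take $N>n$. Dominated splittings of different indices are nested, so along $K$ we have $T\mathcal N=E\oplus(F\cap T\mathcal N)$. Suppose that two distinct points of $K$ lay on one strong stable leaf in $\mathcal N$. Their forward images would remain distinct and would approach each other within local leaves tangent to $F$. Their separation would then align with $F$, which makes an angle with $E$ that is bounded below. This contradicts (18). The theorem of [23], applied to the time-one map on $\mathcal N$, now provides $\mathcal M$.

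The manifold can be approximated from a single orbit. Concatenating connections gives one ε-orbit through every point of a finite ε-dense subset of $K$. Let $y\in\mathcal M$ lie within $\delta$ of some $z\in K$, and let $p$ be a point of this subset within $\varepsilon$ of $z$. Then $y-z$ is within $o(\delta)$ of $E(z)$, and $S_n(p)$ is close to $E(z)$ by Result 2. We arrive at our third result.

**Result 3.** *The set $K$ has an $n$-dimensional local inertial manifold if and only if, for $Z=K$, the limit (15) is positive, the limit (16) is negative, and $\Theta_n=0$. In that case finitely many tiles $p+S_n(p)$, taken from one ε-orbit, approximate the part of $\mathcal M$ within $\delta$ of $K$ with error $O(\varepsilon)+o(1)\,\delta$ as $\varepsilon,\delta\to0$.*

In particular, the conjectured equality $n_{\rm ph}=n_{\rm IM}$ holds if and only if $\Theta_{n_{\rm ph}}=0$.

The quadratic nonlinearity of (1) lets us replace the test (17) by a sufficient condition on multipliers. The use of a linear equation for differences of solutions is classical [1,24]. Suppose that $\gamma_n>0$ and $\beta_n<0$ on $K\times K$, and let $\pi_F$ be the projection onto $F$ along $E$. For trajectories $u,u'$ in $K$, the difference $w=u-u'$ solves (2) and is bounded for all positive and negative times. Therefore

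$$\|\pi_Fw(0)\|=\|J_m(0,-t)\,\pi_Fw(-t)\|\to0\qquad(t\to\infty),$$

so $u-u'\in E(u,u')$. On the diagonal, this splitting restricts to a dominated splitting of $K$ with $F$ contracted. Continuity of $E$ on $K\times K$ then gives $\Theta_n=0$ by (18). With Results 2 and 3, this proves our last result.

**Result 4.** *Suppose that, for some $\varepsilon,c>0$, the Floquet exponents along the midpoints of all pairs of ε-orbits with a common period satisfy $\lambda_n-\lambda_{n+1}\ge c$ and $\lambda_{n+1}\le-c$. Then $K$ has an $n$-dimensional local inertial manifold. If $n_{\rm pair}$ is the least such $n$, then*

$$n_{\rm ph}\le n_{\rm IM}\le n_{\rm pair}<\infty ,$$

*and both outer numbers are determined by Floquet multipliers alone.*

Finiteness follows from (7), applied to $K\times K$, and Result 2.

In summary, for every domain size and every ω-limit set of the Kuramoto-Sivashinsky equation, we have shown that (1) finite-time singular values are realized, up to bounded factors, as multipliers of weakly forced periodic orbits; (2) the Floquet gaps of these orbits equal the domination rates in the zero-force limit; (3) together with their separation vectors, they determine the least dimension of a local inertial manifold; and (4) the multipliers of single orbits and of pairs bracket that dimension.

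These statements have three limitations. First, the weak force is used in an essential way. An exact periodic or relative periodic orbit in $K$ has gap at least $\gamma_n$, by (3) and the spectral radius formula. We do not prove that such orbits attain $\gamma_n$, so an ensemble of them could underestimate the dimension. Second, the manifold is local to $K$ and invariant under the time-one map. We have not proved that it can be chosen invariant under the continuous flow; Ref. [25] obtains flow-invariant center manifolds under an additional geometric condition. Third, we give no rate of convergence in $\varepsilon$, and we have not evaluated the criteria at $L=22$.

For that domain size, Result 4 reduces the proposal of [7] to a definite spectral question. A uniform gap after the eighth exponent along midpoints of pairs of weakly forced orbits, with the ninth exponent uniformly negative, would prove that the attractor lies in an eight-dimensional local inertial manifold.

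---

[1] C. Foias, B. Nicolaenko, G. R. Sell, and R. Temam, J. Math. Pures Appl. **67**, 197 (1988).

[2] R. Temam and X. Wang, Differential Integral Equations **7**, 1095 (1994).

[3] R. Rosa and R. Temam, Acta Appl. Math. **45**, 1 (1996).

[4] H.-l. Yang, K. A. Takeuchi, F. Ginelli, H. Chaté, and G. Radons, Phys. Rev. Lett. **102**, 074102 (2009).

[5] K. A. Takeuchi, H.-l. Yang, F. Ginelli, G. Radons, and H. Chaté, Phys. Rev. E **84**, 046214 (2011).

[6] H.-l. Yang and G. Radons, Phys. Rev. Lett. **108**, 154101 (2012).

[7] X. Ding, H. Chaté, P. Cvitanović, E. Siminos, and K. A. Takeuchi, Phys. Rev. Lett. **117**, 024101 (2016); arXiv:1604.01859.

[8] P. V. Kuptsov, arXiv:2612.07829.

[9] F. Kassel and R. Potrie, J. Mod. Dyn. **18**, 161 (2022); arXiv:2002.07015.

[10] R. Velozo Ruiz, Dyn. Syst. **35**, 124 (2020); arXiv:1807.11335.

[11] L. Backes, arXiv:2609.28384.

[12] J. DeWitt and A. Gogolev, Geom. Funct. Anal. **34**, 1370 (2024); arXiv:2309.07323.

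[13] L. Backes, arXiv:2509.24822.

[14] C. Bonatti, L. J. Díaz, and E. R. Pujals, Ann. of Math. **158**, 355 (2003).

[15] F. Colonius and W. Kliemann, *The Dynamics of Control* (Birkhäuser, 2000).

[16] H. Abels, G. A. Margulis, and G. A. Soifer, Israel J. Math. **91**, 1 (1995).

[17] Y. Benoist, Geom. Funct. Anal. **7**, 1 (1997).

[18] P. Collet, J.-P. Eckmann, H. Epstein, and J. Stubbe, Commun. Math. Phys. **152**, 203 (1993).

[19] M. W. Hirsch, H. L. Smith, and X.-Q. Zhao, J. Dynam. Differential Equations **13**, 107 (2001).

[20] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).

[21] A. Blumenthal and I. D. Morris, J. Differential Equations **267**, 3977 (2019); arXiv:1512.07602, Theorem 3.

[22] J. Bochi and N. Gourmelon, Math. Z. **263**, 221 (2009).

[23] C. Bonatti and S. Crovisier, J. Inst. Math. Jussieu **15**, 785 (2016); arXiv:1401.2452.

[24] A. V. Romanov, Sb. Math. **191**, 415 (2000).

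[25] S.-N. Chow, W. Liu, and Y. Yi, J. Differential Equations **168**, 355 (2000).
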